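\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremG}{Theorem G}
\newtheorem{theoremA}{Theorem}
\newtheorem{propositionA}[theoremA]{Proposition}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\p}{\mathfrak{p}}
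\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title{Torus actions on algebraic spaces and Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus action, polyhedral divisor, real structure, algebraic space, Deligne--Mumford stack}

\begin{document}

\begin{abstract}
The presentation of real torus actions by polyhedral divisors is extended from affine varieties to normal separated algebraic spaces and Deligne--Mumford stacks, for any torus over any field. Galois descent is replaced by gluing along \'etale faces. For algebraic spaces, we show that Galois descent alone always suffices in complexity at most one, and in no higher complexity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

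Altmann and Hausen \cite{AH} showed that, over an algebraically closed field of characteristic zero, an effective torus action on a normal affine variety is encoded by a polyhedral divisor on a variety of smaller dimension. Gillard \cite{G1} proved the real counterpart of this theorem, after work of Langlois in complexity one \cite{La} and of Dubouloz and Liendo on circle actions \cite{DL}. His result has since been carried over to all fields of characteristic zero by Gillard \cite{G2}, and to all fields by Mart\'inez-N\'u\~nez \cite{MN1}. The latter also treated non-affine varieties \cite{MN2}, by means of the divisorial fans of Altmann, Hausen and S\"uss \cite{AHS}.

Each of these descriptions starts from a cover by invariant affine open subsets over a splitting field of the torus. For a normal variety such a cover is provided by Sumihiro's theorem \cite{Su}. However, small resolutions and finite quotients lead to algebraic spaces and stacks which have no such cover over any field. To our knowledge, a general presentation of these objects was available only in the toric case; see \cite{BCS,FMN,GS,GM}. In this article we give one in every complexity.

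\medskip

We recall Gillard's theorem before stating our results. Let $T$ be a real torus, let $M$ be the character lattice of $T_\C$, and let $\tilde\tau$ be the Galois involution of $M$. A proper polyhedral divisor (\emph{pp-divisor}) $\D$ on a normal semi-projective variety $V$, with weight cone $\omega\subset M_\Q$, defines
\[
A[V,\D]:=\bigoplus_{m\in\omega\cap M}H^0(V,\OO_V(\D(m)))\,\X_m,\qquad X[V,\D]:=\Spec A[V,\D].
\]

\begin{theoremG}[\cite{G1}]
The normal affine real varieties with an effective $T$-action are the real forms of the complex varieties $X[V,\D]$ defined by a real structure $\sigma$ on $V$ and a homomorphism $h:M\to\C(V)^*$ such that, for all $m\in\omega\cap M$,
\begin{equation}\label{eqG}
\sigma^*\D(m)=\D(\tilde\tau m)+\Div h(\tilde\tau m),\qquad h(m)\,\sigma^\sharp(h(\tilde\tau m))=1.
\end{equation}
\end{theoremG}

We read this statement as follows. The morphism $X_\C\to X$ is an \'etale chart. Its transition map is the automorphism $\phi:f\X_m\mapsto\sigma^\sharp(f)h(\tilde\tau m)\X_{\tilde\tau m}$ of $\C(V)[M]$, and \eqref{eqG} says that $\phi^*\D=\D$ and $\phi^2=\mathrm{id}$. We shall allow general \'etale charts, and ask only that $\D$ and $\phi^*\D$ meet along a common face.

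Let now $T$ be a torus over an arbitrary field $k$. A \emph{$T$-stack} is a normal integral separated Deligne--Mumford stack of finite type, with a $T$-action whose generic stabilizer is finite and reduced (Definition \ref{defTstack}). It has a field of invariants $K$ and a generic $T$-torsor $P$. Let $Y$ be a normal projective model of $K$. An \emph{\'etale divisorial fan} on $(Y,P)$ is a finite family of pp-divisors $\D_i$, on varieties $V_i$ quasi-finite over $Y$, any two of which meet along a common \emph{\'etale face} under each transition map (Definition \ref{deffan}). The lattice is allowed to vary with $i$. Our first result generalizes one half of Theorem G.

\begin{theoremA}[Theorem \ref{construct}]
An \'etale divisorial fan $\Sf$ on $(Y,P)$ defines a $T$-stack $X(\Sf)$ with generic torsor $P$, and the affine varieties $X[V_i,\D_i]$ form an \'etale atlas of $X(\Sf)$.
\end{theoremA}

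The notion of \'etale face (Definition \ref{defface}) involves only the polyhedral divisors and their bases. It combines a local face condition with an equality between a lattice index and a local degree. The main tool is the following criterion, which extends the criterion for open immersions in \cite[\S3]{AHS}.

\begin{propositionA}[Proposition \ref{etale}]
A transition map induces an \'etale morphism $X[V',\D']\to X[V,\D]$ if and only if $\D'$ is an \'etale face of $\D$.
\end{propositionA}

Together with the \'etale slice theorem of Alper, Hall and Rydh \cite{AHR}, it gives the other half.

\begin{theoremA}[Theorem \ref{converse}]
Every $T$-stack is equivariantly isomorphic to $X(\Sf)$ for some \'etale divisorial fan $\Sf$. The atlas given by $\Sf$ can be any prescribed equivariant affine atlas.
\end{theoremA}

The atlas $X_\C\to X$ gives back Theorem G, and the case where $Y$ is a point gives stacky fans. Proposition \ref{support} tells when two fans define the same stack and when this stack is proper.

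For a general stack, the maps $V_i\to Y$ are branched and the lattices differ from $M$. A valuation-theoretic argument shows that both features can be removed for algebraic spaces. We call a fan \emph{unbranched} if all its lattices equal $M$ and all $V_i\to Y$ are \'etale, and \emph{simple} if no cell is glued to itself (Definition \ref{defsimple}).

\begin{theoremA}[Theorem \ref{spaces}]
A $T$-stack with a generically free action is an algebraic space if and only if it is given by a simple unbranched fan.
\end{theoremA}

It remains to ask whether \'etale charts other than field extensions are needed for algebraic spaces. The answer is an optimal form of Sumihiro's theorem. Recall that the \emph{complexity} of an action is the codimension of a general orbit.

\begin{theoremA}[Theorem \ref{sumihiro}, Corollary \ref{cone}, Example \ref{small}]
Let $k$ be separably closed, and let $X$ be a normal integral separated algebraic space of finite type with a generically free $T$-action of complexity $c$. Every invariant irreducible closed subset of complexity at least $c-1$ meets an invariant affine open subscheme. In particular, $X$ is a scheme if $c\le1$. For every $c\geq2$ and every $T\ne1$, the bound $c-1$ cannot be lowered, even for smooth $X$.
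\end{theoremA}

We do not treat non-separated stacks, nor stacks with non-reduced automorphism groups.

\medskip

Section \ref{secnot} fixes the notation. In \S\ref{secdesc} we introduce generic torsors, their covers and equivariant atlases. In \S\ref{secaff} we recall the affine theory and prove Proposition B. The main theorems are proved in \S\ref{secmain}. Section \ref{secex} contains examples, among them a real threefold with a circle action to which no Galois descent presentation applies.

\section{Notation}\label{secnot}

Throughout, $k$ is a field, and $k^s\subset\bar k$ are separable and algebraic closures. A \emph{variety} is an integral separated $k$-scheme of finite type. We fix a $k$-torus $T$, with splitting field $L$, and write $M$ for the character lattice of $T_L$. The $n$-th power map of $T$ is denoted by $[n]$. A morphism is \emph{$[n]$-equivariant} if it is equivariant when $T$ acts on the target through $[n]$.

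Valuations are trivial on $k$. They take values in $\Q$, unless they are called Krull valuations, and the trivial valuation is allowed.

A \emph{model} of a finitely generated field $K/k$ is a normal projective variety $Y$ with function field $K$. Its normalization in a finite extension $K'$ is denoted by $Y_{K'}$. A property holds for $Y$ \emph{high enough} if it holds for all models dominating a fixed one.

\begin{lemma}\label{cofinal}
Let $K'/K$ be finite. Any model of $K'$ is dominated by $Y_{K'}$ for $Y$ high enough.
\end{lemma}

\begin{proof}
Let $g\in K'$. For $Y$ high enough, the coefficients of the minimal polynomial of $g$ generate an invertible sheaf. The polynomial then defines a closed subscheme of $\PP^1_Y$ which is finite over $Y$, so $g$ is a morphism $Y_{K'}\to\PP^1$. Apply this to all ratios of the nonzero homogeneous coordinates of the given model.
\end{proof}

A \emph{graded field} is an algebra $E=K[\Lambda]=\bigoplus_{m\in\Lambda}K\X_m$, where $K/k$ is finitely generated and $\Lambda$ is a lattice. Its units are its nonzero homogeneous elements, so the grading is intrinsic. For the same reason, a finite injective $k$-homomorphism $\phi:K[\Lambda]\to K'[\Lambda']$ sends $K$ into $K'$ and has the form
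\begin{equation}\label{eqphi}
\phi(f\X_m)=\phi(f)\,h(\tilde\phi m)\,\X_{\tilde\phi m},
\end{equation}
where $\tilde\phi:\Lambda\to\Lambda'$ is injective of finite index and $h:\tilde\phi(\Lambda)\to K'^*$ is a homomorphism. We call $\phi$ a \emph{transition map}.

\section{\'Etale descent and algebraic tori}\label{secdesc}

\subsection{Torus actions on stacks}

\begin{definition}\label{defTstack}
A \emph{$T$-stack} is a normal integral separated Deligne--Mumford stack $X$ of finite type over $k$, with a $T$-action such that $[X/T]$ has a dense open Deligne--Mumford substack. The action is \emph{generically free} if $[X/T]$ has a dense open subscheme. A \emph{$T$-space} is a $T$-stack with generically free action which is an algebraic space.
\end{definition}

A geometrically integral normal variety with an effective action is a $T$-space. In characteristic zero, the condition on $[X/T]$ only says that general orbits have dimension $\dim T$.

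A dense open substack of $[X/T]$ is a gerbe with finite \'etale inertia over a variety. Let $\G\to\Spec K$ be its generic fibre. Then $P:=X\times_{[X/T]}\G$ is a $T$-torsor over $\G$. We call any such datum $P\to\G\to\Spec K$ a \emph{generic torsor}. For a generically free action, $\G=\Spec K$ and $P$ is an ordinary torsor.

The following fact is standard; compare \cite[Appendix A]{FMN}.

\begin{lemma}\label{extend}
Let $S$ and $X$ be Deligne--Mumford stacks of finite type, with $S$ normal and $X$ separated, and let $S^\circ\subset S$ be dense and open.
\begin{enumerate}[label=(\roman*)]
\item An isomorphism over $S^\circ$ between two morphisms $S\to X$ extends uniquely to $S$.
\item A morphism $S^\circ\to X$ which extends on an \'etale cover of $S$ extends to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf of isomorphisms is finite over $S$, and a rational section of a finite morphism over a normal base extends uniquely. This proves (i). By (i), the descent datum in (ii) extends.
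\end{proof}

\subsection{Covers of a generic torsor}

\begin{definition}
A \emph{cover} of a generic torsor $P$ is a connected $T$-scheme $Q$, such that $\OO(Q)$ contains a copy of $L$, with an \'etale morphism of finite type $Q\to P$ that is $[n]$-equivariant for some $n$ invertible in $k$.
\end{definition}

\begin{lemma}\label{cover}
A cover $Q$ is finite over $P$, and $Q=\Spec K'[M']$ for a finite separable extension $K'/K$ and a lattice $M'\subset\frac1nM$ of finite index. The grading is the one given by the action.
\end{lemma}

\begin{proof}
The quotient of $P$ by $T$ acting through $[n]$ is a gerbe over $K$ with finite \'etale inertia. The stack $[Q/T]$ is representable, \'etale and of finite type over it, hence finite over it. Being connected, $[Q/T]$ is a gerbe over a finite separable extension $K'$. Thus $Q$ is a torsor under the quotient of $T_{K'}$ by a finite subgroup. As $Q$ is geometrically connected over $K'$, this field contains $L$. So the quotient torus is split, and the torsor is trivial.
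\end{proof}

Let $Q_1$ and $Q_2$ be covers. A connected component $Q$ of $Q_1\times_PQ_2$ is again a cover, called an \emph{overlap}. The two projections are transition maps $\phi_a:\OO(Q_a)\to\OO(Q)$. If $Q_1=Q_2$, one of the overlaps is the diagonal.

\subsection{Equivariant atlases}

An \emph{atlas} of a $T$-stack $X$ is a finite, jointly surjective family of \'etale morphisms $U_i\to X$ with the following properties. Each $U_i$ is a connected affine $T$-scheme, $\OO(U_i)$ contains a copy of $L$, and $U_i\to X$ is $[n]$-equivariant for some $n$ invertible in $k$. We call $U_i\to X$ \emph{strict} if $X$ is an algebraic space, $n=1$, and the morphism is injective on every geometric orbit.

\begin{theorem}[{\cite[Theorem 1.1 and \S4.1]{AHR}}]\label{ahr}
Let a torus $T$ act on a separated Deligne--Mumford stack $X$ of finite type over an algebraically closed field, and let $x$ be a closed point. There are an affine $T$-scheme $U$, an integer $n\geq1$ and an $[n]$-equivariant \'etale morphism $(U,u)\to(X,x)$. If $X$ is an algebraic space, one can arrange that $n=1$ and that $u$ and $x$ have the same stabilizer.
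\end{theorem}

\begin{proposition}\label{atlas}
Every $T$-stack has an atlas. Every $T$-space has an atlas of strict morphisms.
\end{proposition}

\begin{proof}
Take $f:(U,u)\to(X_{\bar k},x)$ as in Theorem \ref{ahr}. The identity component of $\ker[n]$ acts on $U$ over $X_{\bar k}$, hence trivially, because $f$ is \'etale. Dividing by it, we may assume that $n$ is invertible in $k$.

Suppose that $X$ is a $T$-space. Only finitely many subgroups of $T(\bar k)$ are stabilizers of points of $U$. The stabilizer of $f(u')$ contains that of $u'$, with index bounded by the size of the fibres of $f$. Hence only finitely many subgroups $S$ are stabilizers of points of $f(U)$. For each of them, $f^{-1}(X^S)$ is closed. The set $U^S$ is open and closed in it, since the diagonal is open and closed in $U\times_{X_{\bar k}}U$. The union of the sets $f^{-1}(X^S)\setminus U^S$ is therefore closed and invariant, and it does not contain $u$. Invert a homogeneous function that vanishes on this union but not at $u$. Then $f$ is injective on orbits.

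In both cases, $[U/T]$ is representable and \'etale over the quotient of $X_{\bar k}$ by $T$ acting through $[n]$. By the topological invariance of the \'etale site \cite[IX, 4.10]{SGA1}, applied to a smooth presentation, it is defined over $k^s$. It is then defined over a finite separable extension containing $L$, and affineness descends. Finitely many connected components of such schemes cover $X$.
\end{proof}

\section{Altmann--Hausen presentation for normal affine varieties}\label{secaff}

In this section $E=K[M]$ is an arbitrary graded field, and $N$ is the dual of $M$.

\subsection{Polyhedral divisors and valuations}

A normal variety $V$ with function field $K$ is \emph{semi-projective} if it is projective over an affine variety. Let $\omega\subset M_\Q$ be a full-dimensional polyhedral cone. A \emph{polyhedral divisor} is a sum $\D=\sum\Delta_Z\otimes Z$ over the prime divisors of $V$, where the $\Delta_Z\subset N_\Q$ are polyhedra with tail cone $\omega^\vee$, almost all equal to $\omega^\vee$. For $m\in\omega$, put $\D(m)=\sum\min\langle m,\Delta_Z\rangle Z$.

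We call $\D$ a \emph{pp-divisor} if every $\D(m)$ is $\Q$-Cartier and semi-ample, and is big for $m$ in the interior of $\omega$. Each $m\in\omega\cap M$ then gives a projective morphism with connected fibres
\[
V\longrightarrow V_m:=\Proj\bigoplus_{j\ge0}H^0(V,\OO_V(\D(jm))),
\]
and $\D(m)$ is big exactly when this morphism is birational. Note that $V_0=\Spec\OO(V)$.

Let $\nu$ be a valuation of $K$. If $\nu$ has a centre on $V$, the function $m\mapsto\nu(\D(m))$ is concave and piecewise linear on $\omega$. It is the support function of the polyhedron
\[
\D_\nu:=\{v\in N_\Q\mid\langle m,v\rangle\ge\nu(\D(m))\text{ for all }m\in\omega\}.
\]
Otherwise we put $\D_\nu=\emptyset$. For $v\in N_\Q$, define a valuation of $\Frac E$ by
\[
w_{\nu,v}\Big(\sum f_m\X_m\Big)=\min_m\big(\nu(f_m)+\langle m,v\rangle\big).
\]
Every valuation of $\Frac E$ agrees on homogeneous elements with a unique $w_{\nu,v}$, which we call its \emph{homogenization}. For a graded subalgebra $B\subset E$, let $\Delta_\nu(B)$ be the set of $v$ such that $w_{\nu,v}\geq0$ on $B$.

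\begin{lemma}\label{closure}
Let $B\subset E$ be a finitely generated graded subalgebra such that $\Frac E$ is finite over $\Frac B$. Its integral closure $\bar B$ in $\Frac E$ is a finitely generated graded subalgebra of $E$. We have $\Delta_\nu(\bar B)=\Delta_\nu(B)$ for all $\nu$, and
\[
\bar B=\{a\in E\mid w_{\nu,v}(a)\ge0\text{ for all }\nu\text{ and all }v\in\Delta_\nu(B)\}.
\]
\end{lemma}

\begin{proof}
Everything is standard except the inclusion $\supset$. If a homogeneous element $a$ is not in $\bar B$, some discrete valuation is non-negative on $\bar B$ and negative on $a$. So is its homogenization.
\end{proof}

The next proposition is essentially the theorem of \cite{AH,MN1}. We need it on all high enough models, and without geometric hypotheses on $K/k$, so we include a proof.

\begin{proposition}\label{AHthm}
\begin{enumerate}[label=(\roman*)]
\item For a pp-divisor $\D$, the algebra $A=A[V,\D]$ is normal and finitely generated, $\Frac A=\Frac E$, and $\Delta_\nu(A)=\D_\nu$ for all $\nu$.
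\item Let $A\subset E$ be a normal finitely generated graded subalgebra with $\Frac A=\Frac E$. Every high enough model of $K$ has a semi-projective open subset $V$ carrying a pp-divisor $\D$ such that $A=A[V,\D]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The algebra $A$ is an intersection of $E$ with valuation rings, so it is integrally closed in $\Frac E$. Let $m$ be an interior lattice point of $\omega$. By bigness, the ratios of sections of multiples of $\D(m)$ generate $K$. Moreover, for $u\in\omega\cap M$, the divisor $\D(u+jm)\geq\D(u)+j\D(m)$ has a nonzero section for $j$ large and divisible. Hence $\Frac A=\Frac E$.

Subdivide $\omega$ by a fan on whose cones $\D$ is linear. On each ray choose $m_j$ such that $\D(m_j)$ is Cartier and globally generated. Let $B\subset A$ be a finitely generated graded subalgebra with fraction field $\Frac E$, containing $\OO(V)$ and generating sections of each $\D(m_j)$. Then
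\[
\D_\nu\subset\Delta_\nu(A)\subset\Delta_\nu(B)\subset\D_\nu .
\]
For the last inclusion, note that a valuation which is non-negative on $\OO(V)$ has a centre on $V$. Lemma \ref{closure} now gives $A=\bar B$.

(ii) Let $f_l\X_{u_l}$ be nonzero generators of $A$, and let $\omega$ be the cone spanned by the $u_l$. Choose a fan $\Sigma$ with support $\omega$ which subdivides every cone spanned by some of the $u_l$. We have $\Delta_\nu(A)=\{v\mid\langle u_l,v\rangle\geq-\nu(f_l)\text{ for all }l\}$. By linear programming duality, this set is non-empty exactly when $\nu\ge0$ on $A_0$. In that case its support function is linear on the cones of $\Sigma$, and
\[
\min\langle m,\Delta_\nu(A)\rangle=-\min_a\sum_l a_l\nu(f_l),
\]
where $a$ runs over the vertices of $\{a\geq0\mid\sum a_lu_l=m\}$.

On each ray of $\Sigma$ choose $m_j$ for which these vertices are integral, and let $G_j$ be the corresponding set of monomials $\prod f_l^{a_l}$. Let $G_0$ be a finite set of generators of $A_0$ containing $1$. On a high enough model, each of these finite sets generates an invertible sheaf. The open set $V$ where the elements of $G_0$ are regular is then projective over $\Spec A_0$.

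Put $\D=\sum\Delta_{\ord_Z}(A)\otimes Z$ on $V$. The sheaf $\OO_V(\D(m_j))$ is the invertible sheaf generated by $G_j$. By linearity, all $\D(m)$ are $\Q$-Cartier and semi-ample, and $\D_\nu=\Delta_\nu(A)$ for all $\nu$. Thus $A=A[V,\D]$ by Lemma \ref{closure}. Finally, let $m$ be an interior lattice point of $\omega$. An element of $K$ is a ratio of two elements of some $A_u$, and $A_{jm-u}\ne0$ for $j$ large and divisible. So $V\to V_m$ is birational.
\end{proof}

\subsection{Cells}

Assume in this subsection that $k=k^s$. Let $\D$ be a pp-divisor on an open subset $V$ of a model of $K$, and let $A=A[V,\D]$. For $m\in\omega\cap M$, let $\D^m$ be obtained by replacing the tail cone and each coefficient by the face on which $m$ is minimal. Then $\D(u+jm)=\D^m(u)+j\D(m)$ for $j\gg0$. Let $a$ be a nonzero homogeneous element whose degree is a positive multiple of $m$, and let $V_a\subset V$ be its non-vanishing locus. Clearing poles with powers of $a$ gives, as in \cite[\S3]{AHS},
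\[
A[1/a]=A[V_a,\D^m].
\]

\begin{definition}
A \emph{cell} of $\D$ is a pair $c=(m,F)$, where $F$ is the fibre of $V\to V_m$ over a closed point. Two cells are identified if they have the same set $F$, and their divisors $\D^m$ have the same tail cone and agree near $F$. The cells $(0,F)$ are called \emph{closed}. The \emph{lattice} $\Lambda_c$ is the group of $u\in M$ such that $\D^m(u)$ and $\D^m(-u)$ are defined and are opposite principal divisors near $F$. The \emph{local algebra} is
\[
A_c:=\bigcup_{W\supset F\text{ open}}A[W,\D^m]\subset E.
\]
\end{definition}

Let $z\in V_m$ be the image of $F$, and choose $a$ as above with $F\subset V_a$. Then $A_c$ is the localization of $A[1/a]$ at the maximal ideal $z$ of its degree zero part. So $(A_c)_0=\OO_{V_m,z}$ is local, and $A_c$ has a unique maximal graded ideal. The degrees of its homogeneous units form $\Lambda_c$, and its graded residue field is $\kappa(z)[\Lambda_c]$.

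Thus $A_c$ is the homogeneous localization of $A$ at a graded prime $\p_c$, and every maximal graded ideal of $A[1/a]$ arises in this way. The extension $\kappa(z)/k$ is purely inseparable, so $\p_c$ defines a single geometric orbit. The closed cells give the closed orbits.

\begin{lemma}\label{cells}
Consider two cells of pp-divisors on open subsets of the same model of $K$. They have the same local algebra if and only if they are identified in the above sense.
\end{lemma}

\begin{proof}
Identified cells have the same local algebra by definition. Conversely, by the valuative criteria, $F$ is the set of points of the model whose local ring dominates $(A_c)_0$. The coefficient of $\D^m$ at a prime divisor $Z$ meeting $F$ is $\Delta_{\ord_Z}(A_c)$. The tail cone is obtained in the same way from the trivial valuation.
\end{proof}

\subsection{\'Etale faces}

Let $\phi:K[M]\to K'[M']$ be a transition map as in \eqref{eqphi}. Let $Y$ be a model of $K$, and let $\pi:Y_{K'}\to Y$ be the induced finite morphism. Let $\D$ and $\D'$ be pp-divisors on open subsets $V\subset Y$ and $V'\subset Y_{K'}$. The formula
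\begin{equation}\label{eqpull}
\pi^*\D(m)=(\phi^*\D)(\tilde\phi m)+\Div h(\tilde\phi m)
\end{equation}
defines a pp-divisor $\phi^*\D$ on $\pi^{-1}(V)$. It satisfies $(\phi^*\D)_\nu=\Delta_\nu(\phi(A[V,\D]))$.

\begin{definition}\label{defface}
Suppose that $k=k^s$. We say that $\D'$ is an \emph{\'etale face} of $\D$ along $\phi$ if, for every closed cell $c'=(0,F')$ of $\D'$, there is a cell $c=(m,F)$ of $\D$ such that:
\begin{enumerate}[label=(F\arabic*)]
\item $F'$ is a connected component of $\pi^{-1}(F)$, and $\D'$ and $\phi^*\D^m$ have the same tail cone and agree near $F'$;
\item the index $[\Lambda_{c'}:\tilde\phi\Lambda_c]$ is invertible in $k$, and
\[
[\Lambda_{c'}:\tilde\phi\Lambda_c]=[M':\tilde\phi M]\cdot\deg_{F'}\pi .
\]
\end{enumerate}
Here $\deg_{F'}\pi$ is the sum of the local degrees $[\Frac\OO^h_{y'}:\Frac\OO^h_y]$ over the points $y'\in F'$ above a closed point $y\in F$, where $\OO^h$ denotes the henselian local ring. The proof below shows that it does not depend on $y$. For general $k$, we impose these conditions on each connected component after base change to $k^s$.
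\end{definition}

\begin{proposition}\label{etale}
The map $\phi$ induces an \'etale morphism $X[V',\D']\to X[V,\D]$ if and only if $\D'$ is an \'etale face of $\D$ along $\phi$. In that case the orbit of $c'$ is mapped onto the orbit of $c$.
\end{proposition}

\begin{proof}
We may assume that $k=k^s$, and we treat $\phi$ as an inclusion. Let $A$ and $A'$ be the two algebras, and let $B$ be the integral closure of $A$ in $K'[M']$.

\smallskip
$\bullet$ \textit{Step 1: The condition \textup{(F1)}.}
By Lemma \ref{closure} and Proposition \ref{AHthm}, $B=A[\pi^{-1}(V),\phi^*\D]$. The contraction attached to $(\phi^*\D)(m)$ is the Stein factorization of $\pi^{-1}(V)\to V_m$. So the cells of $\phi^*\D$ are obtained from the cells $(m,F)$ of $\D$ by taking a connected component of $\pi^{-1}(F)$. By Lemma \ref{cells}, (F1) means that $A'_{c'}=B_{c''}$ for a cell $c''$ of $\phi^*\D$ above $c$.

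If this holds for all closed cells $c'$, then $A\subset\bigcap A'_{c'}=A'$, so the morphism exists. Conversely, suppose that $A\subset A'$ is \'etale. By Zariski's main theorem, $\Spec A'$ is an invariant open subset of $\Spec B$. Hence there is a homogeneous $b\in B$ outside $\p_{c'}$ with $B[1/b]=A'[1/b]$. The prime $\p_{c'}$ gives a maximal graded ideal of $B[1/b]$, hence a cell $c''$ with $B_{c''}=A'_{c'}$. Thus (F1) holds.

The non-\'etale locus is closed and invariant, so it contains a closed orbit if it is non-empty. It remains to prove that, given (F1), the morphism is \'etale at $\p_{c'}$ if and only if (F2) holds.

\smallskip
$\bullet$ \textit{Step 2: Henselization.}
Let $O$ and $O'$ be the henselizations of the degree zero parts of $A_c$ and $A'_{c'}$. Their residue fields $\kappa$ and $\kappa'$ are separably closed. Let $C$ and $C'$ be the base changes of $A_c$ to $O$ and of $A'_{c'}$ to $O'$. The finite $C$-algebra $B\otimes_AC$ is a product indexed by the components of $\pi^{-1}(F)$, and $C'$ is the factor of $F'$. So $C'$ is finite over $C$. It is \'etale over $C$ exactly when our morphism is \'etale at $\p_{c'}$.

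Both rings are normal and Noetherian. Their idempotents lie in the local degree zero parts, so they are domains. Likewise $V'\times_{V'_0}\Spec O'\to V\times_{V_m}\Spec O$ is a finite morphism of normal integral schemes. Its degree can be computed over $\OO_y^h$ for any closed point $y\in F$, and equals $\deg_{F'}\pi$. Consequently
\begin{equation}\label{eqdeg}
[\Frac C':\Frac C]=[M':M]\cdot\deg_{F'}\pi .
\end{equation}

\smallskip
$\bullet$ \textit{Step 3: The condition \textup{(F2)}.}
Let $\mathfrak m$ be the maximal graded ideal of $C$, and suppose that $C'/C$ is \'etale. Then $C'/\mathfrak mC'$ is reduced and has a single graded prime, so it equals $\kappa'[\Lambda_{c'}]$. As it is \'etale over $\kappa[\Lambda_c]$, we have $\kappa'=\kappa$, and $[\Lambda_{c'}:\Lambda_c]$ is invertible in $k$. This index is the rank of $C'$ over $C$, so \eqref{eqdeg} gives (F2).

Conversely, assume (F2). Choose a basis $(u_j)$ of $\Lambda_{c'}$ and positive integers $e_j$ such that $(e_ju_j)$ is a basis of $\Lambda_c$. Choose homogeneous units $a_j\in C$ of degree $e_ju_j$ and $b_j\in C'$ of degree $u_j$. Every unit of $O'$ has an $e_j$-th root, so we may assume that $b_j^{e_j}=a_j$. The algebra
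\[
C'':=C[t_1,t_2,\dots]/(t_j^{e_j}-a_j)
\]
is finite \'etale over $C$. Its reduction modulo $\mathfrak m$ is the domain $\kappa[\Lambda_{c'}]$, so $C''$ is a normal domain. The map $t_j\mapsto b_j$ embeds it in $C'$. By (F2) and \eqref{eqdeg}, the two rings have the same fraction field. Hence $C'=C''$ is \'etale over $C$.
\end{proof}

\section{Altmann--Hausen presentation for normal stacks}\label{secmain}

\subsection{\'Etale divisorial fans}

Fix a generic torsor $P\to\G\to\Spec K$ and a model $Y$ of $K$. A \emph{chart} consists of a cover $Q=\Spec K'[M']$ of $P$ and a pp-divisor, for the lattice $M'$, on a semi-projective open subset of $Y_{K'}$.

\begin{definition}\label{deffan}
An \emph{\'etale divisorial fan} on $(Y,P)$ is a finite non-empty family of charts $(Q_i,V_i,\D_i)$ with the following property. For all $i$ and $j$, possibly equal, and every overlap $Q$ of $Q_i$ and $Q_j$, with transition maps $\phi_1$ and $\phi_2$, there is a chart $(Q,V_Q,\D_Q)$ such that:
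\begin{enumerate}[label=(\roman*)]
\item $(\D_Q)_\nu=(\phi_1^*\D_i)_\nu\cap(\phi_2^*\D_j)_\nu$ for every valuation $\nu$;
\item $\D_Q$ is an \'etale face of $\D_i$ along $\phi_1$ and of $\D_j$ along $\phi_2$.
\end{enumerate}
\end{definition}

Condition (i) determines $\D_Q$: it is the coefficientwise intersection of the two pull-backs. Requiring it for all $\nu$ is the analogue of the separatedness criterion of \cite[\S7]{AHS}. Write $A_i=A[V_i,\D_i]$. By Lemma \ref{closure} and Proposition \ref{AHthm}, condition (i) is equivalent to
\begin{equation}\label{eqint}
A[V_Q,\D_Q]\text{ is the integral closure of }\phi_1(A_i)\cdot\phi_2(A_j)\text{ in }\OO(Q).
\end{equation}

\begin{theorem}\label{construct}
Let $\Sf$ be an \'etale divisorial fan on $(Y,P)$. There is a $T$-stack $X(\Sf)$ with generic torsor $P$ and atlas $U_i=X[V_i,\D_i]$, such that
\[
U_i\times_{X(\Sf)}U_j=\bigsqcup_QX[V_Q,\D_Q],
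\]
where $Q$ runs over the overlaps of $Q_i$ and $Q_j$.
\end{theorem}

\begin{proof}
Let $U=\bigsqcup U_i$, and let $R$ be the disjoint union of all the $X[V_Q,\D_Q]$. By Proposition \ref{etale}, the two maps $R\to U$ are \'etale. By \eqref{eqint}, $R\to U\times U$ is finite.

Over a small affine open subset $Y^\circ\subset Y$, the gerbe, the torsor and the covers spread out. We get a separated stack $P^\circ$ with a $T$-action, and finite \'etale covers $Q_i^\circ=\Spec\OO(Y_{K_i}^\circ)[M_i]$ of it, with $A_i\subset\OO(Q_i^\circ)$. There is a homogeneous $a_i\in A_i$ with $A_i[1/a_i]=\OO(Q_i^\circ)[1/a_i]$. Shrink $Y^\circ$ so that the $a_i$ become units. Then $U^\circ=\bigsqcup Q_i^\circ$ is dense and open in $U$. The restriction of $R$ to $U^\circ\times U^\circ$ is $U^\circ\times_{P^\circ}U^\circ$, because both schemes are normal and finite over $U^\circ\times U^\circ$ and have the same generic points.

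The scheme $R\times_UR$ is \'etale over $U$ by each of its three projections. So it is normal, and its part over $(U^\circ)^3$ is dense. On that part we have a composition law with values in $R$. It extends to $R\times_UR$, since $R$ is finite over $U\times U$. The unit and the inverse extend in the same way, and the groupoid axioms hold by density. Hence $X(\Sf):=[U/R]$ is a normal Deligne--Mumford stack of finite type with finite diagonal. It contains $P^\circ$ as a dense open substack.

Choose $n$ invertible in $k$ such that all $Q_i\to P$ are $[n]$-equivariant. The actions on the $Q_i$ extend to $U$, because the $A_i$ are graded. On the \'etale cover $T\times U\to T\times X(\Sf)$ given by $[n]$ on the first factor, the action on $P^\circ$ therefore extends as $T\times U\to U\to X(\Sf)$. By Lemma \ref{extend}(ii) it extends to $T\times X(\Sf)$. By Lemma \ref{extend}(i), the associativity and unit isomorphisms extend and satisfy the required identities.
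\end{proof}

\begin{theorem}\label{converse}
Let $X$ be a $T$-stack with generic torsor $P$, and let $(U_i)$ be an atlas, which exists by Proposition \ref{atlas}. For $Y$ high enough, there is an \'etale divisorial fan $\Sf$ on $(Y,P)$ such that $U_i=X[V_i,\D_i]$ and $X\cong X(\Sf)$ equivariantly.
\end{theorem}

\begin{proof}
The scheme $Q_i=U_i\times_XP$ is an intersection of dense invariant open subsets of $U_i$, so it is a cover of $P$. By Lemma \ref{cover}, $A_i=\OO(U_i)$ is a normal graded subalgebra of the graded field $\OO(Q_i)$, with the same fraction field.

Since $X$ has finite diagonal, $U_i\times_XU_j$ is finite over $U_i\times U_j$. It is also \'etale over $X$. Hence it is normal, and its components correspond to the overlaps $Q$. The ring $A_Q$ of the component of $Q$ is thus the integral closure of $\phi_1(A_i)\cdot\phi_2(A_j)$ in $\OO(Q)$. In particular it is graded.

By Proposition \ref{AHthm}(ii) and Lemma \ref{cofinal}, for $Y$ high enough the finitely many algebras $A_i$ and $A_Q$ are all given by charts. Condition (i) of Definition \ref{deffan} holds by \eqref{eqint}, and condition (ii) by Proposition \ref{etale}. The groupoid of the resulting fan is that of the atlas, so $X\cong X(\Sf)$. This isomorphism is equivariant on a dense open substack, hence equivariant by Lemma \ref{extend}.
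\end{proof}

\subsection{Algebraic spaces}

\begin{definition}\label{defsimple}
A fan is \emph{unbranched} if $\G=\Spec K$, each cover is of the form $P\otimes_KK_i$, and each $V_i\to Y$ is \'etale. It is \emph{simple} if, over $k^s$, every closed cell of a non-diagonal overlap is sent by (F1), along $\phi_1$ and along $\phi_2$, to two distinct cells of $\bigsqcup_i\D_i$.
\end{definition}

In an unbranched fan all lattices equal $M$, and each $V_Q$ is open in $V_i\times_YV_j$. The homomorphisms $h$ then amount to a \v Cech cocycle representing $P$, just as in Theorem G.

\begin{proposition}\label{unramified}
Let $X$ be a $T$-space and let $U\to X$ be strict. For $Y$ high enough, the base $V$ of the chart describing $U$ is \'etale over $Y$.
\end{proposition}

\begin{proof}
Let $A=\OO(U)$. Since $U\to X$ is equivariant, its cover is $P\otimes_KK'$ for some finite separable extension $K'$. Let $K''$ be the Galois closure of $K'/K$. By Hilbert's Theorem 90 we can write $\OO(P)\otimes_KK''=K''[M]$, with the $\X_m$ defined over $KL$.

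\smallskip
$\bullet$ \textit{Step 1: Let $\nu$ be a Krull valuation of $K''$ which is non-negative on $A_0$. Then the inertia group of $\nu$ in $\Gal(K''/K)$ fixes $K'$.}

Let $\Gamma$ be the value group, and let $f_l\X_{u_l}$ be nonzero generators of $A$. Every relation $\sum a_lu_l=0$ with integers $a_l\geq0$ gives $\sum a_l\nu(f_l)\ge0$. By Fourier--Motzkin elimination, there is a homomorphism $v:M\to\Gamma\otimes\Q$ with $\nu(f_l)+v(u_l)\ge0$ for all $l$. The Krull valuation $w=w_{\nu,v}$ is then non-negative on $A$.

Let $\gamma$ be in the inertia group. It preserves $\nu$ and fixes $L$, so it fixes the $\X_m$ and preserves $w$. The inclusion $A\subset\OO_w$ and its composite with $\gamma$ give morphisms $\alpha,\beta:\Spec\OO_w\to U$. They have the same composite to $X$, since this holds at the generic point and $X$ is separated. Let $x_1,x_2\in U(\Omega)$ be their values at a geometric point over the closed point.

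Let $a=f\X_m$ satisfy $w(a)=0$. The residue $\varepsilon(m)$ of $\gamma(a)/a=\gamma(f)/f$ depends only on $m$. Indeed, two choices of $f$ differ by a $\nu$-unit, and $\gamma$ acts trivially on the residue field of $\nu$. Thus $\varepsilon$ is a character of the subgroup $v^{-1}(\Gamma)$ of $M$. Extend it to an element $t\in T(\Omega)$. Homogeneous elements of $A$ with positive value vanish at both $x_1$ and $x_2$. It follows that $x_2=t\cdot x_1$.

By strictness, $x_1=x_2$. As $U\to X$ is unramified, we get $\alpha=\beta$. So $\gamma$ fixes $A$, and hence $K'$.

\smallskip
$\bullet$ \textit{Step 2: From valuations to a model.}

Let $\gamma\in\Gal(K''/K)$ be an element that does not fix $K'$. For $Y$ high enough, let $Z_\gamma(Y)$ be the set of points of $Y_{K''}$ which lie above $V$ and whose inertia group contains $\gamma$. These sets are locally closed. They form an inverse system of compact spaces for the constructible topology. By Lemma \ref{cofinal}, a point of the limit is a valuation ring of $K''$, namely the union of the corresponding local rings. This ring contains $A_0$ and has $\gamma$ in its inertia group, which contradicts Step 1.

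So $Z_\gamma(Y)=\emptyset$ for $Y$ high enough and for all such $\gamma$. All inertia groups above $V$ then lie in $\Gal(K''/K')$, and $V\to Y$ is \'etale by \cite[V, Proposition 2.2]{SGA1}.
\end{proof}

\begin{theorem}\label{spaces}
A $T$-stack with a generically free action is an algebraic space if and only if it is isomorphic to $X(\Sf)$ for a simple unbranched fan $\Sf$.
\end{theorem}

\begin{proof}
Let $R\rightrightarrows U$ be the groupoid of a fan, and let $R^*\subset R$ be the union of the non-diagonal components. By Lemma \ref{cells} and Proposition \ref{etale}, the fan is simple if and only if no closed geometric orbit of $R^*$ has the same image under both projections.

The locus in $R^*$ where the two projections agree is closed and invariant. If the fan is simple, this locus is therefore empty. Then $[U/R]$ has trivial automorphism groups, so it is an algebraic space.

Conversely, let $X$ be a $T$-space, and apply Theorem \ref{converse} to an atlas of strict morphisms. For $Y$ high enough, the fan is unbranched by Proposition \ref{unramified}. By strictness, a geometric point of $U\times_XU$ whose two projections lie in one orbit is on the diagonal. So the fan is simple.
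\end{proof}

\subsection{When Galois descent suffices}

The second case in the next proof adapts an idea of Bia{\l}ynicki-Birula \cite{BB}, who showed that schematic points of the source of a $\C^*$-action are schematic in the whole space.

\begin{theorem}\label{sumihiro}
Let $k=k^s$, and let $X$ be a $T$-space of complexity $c$. Every invariant irreducible closed subset $Z\subset X$ of complexity at least $c-1$ meets an invariant affine open subscheme of $X$.
\end{theorem}

\begin{proof}
Choose a strict morphism $U=\Spec A\to X$ and a graded prime $\p$ above the generic point of $Z$. In a finite homogeneous generating set of $A$, invert the elements that are not in $\p$. Then $A/\p=(A_0/\p_0)[\Lambda]$, where $\Lambda$ is a sublattice of $M$ generated by degrees of units of $A$. The complexity of $Z$ is $\dim A_0/\p_0$, so
\begin{equation}\label{eqdim}
c-1+\operatorname{ht}\p_0\le\dim A_0\le c .
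\end{equation}
By Proposition \ref{unramified}, we can write $U=X[V,\D]$ with $\pi:V\to Y$ \'etale. We use a trivialization of $P$ over $K$.

\smallskip
$\bullet$ \textit{Case 1: $\dim A_0=c$.}
The projective morphism $V\to\Spec A_0$ is birational, and $\operatorname{ht}\p_0\le1$. So it is an isomorphism over a neighbourhood of $\p_0$, and we view $\p_0$ as a point $y'\in V$ of codimension at most one. Near $y'$, the divisor $\D$ has at most one non-trivial coefficient, carried by the closure of $y'$. Put the same coefficient on the closure of $y=\pi(y')$. This gives a pp-divisor $\D^\flat$ on a small affine neighbourhood $Y^\flat$ of $y$, and $\D=\pi^*\D^\flat$ on a small affine neighbourhood $W$ of $y'$.

Shrinking both, we may assume that $\pi(W)=Y^\flat$ and that $X[W,\D]$ is an open neighbourhood of $\p$ in $U$. We have
\[
X[W,\D]=X[Y^\flat,\D^\flat]\times_{Y^\flat}W .
\]
By Lemma \ref{extend}, the equivariant birational map $X[Y^\flat,\D^\flat]\dashrightarrow X$ is a morphism. It is \'etale, separated and birational, hence an open immersion. Its image meets $Z$.

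\smallskip
$\bullet$ \textit{Case 2: $\dim A_0<c$.}
By \eqref{eqdim}, $\p_0=0$. Choose a one-parameter subgroup $\lambda$ in the relative interior of the tail cone. It grades $A$ non-negatively, say $A=A^\lambda\oplus A_+$. A nonzero homogeneous element of $A^\lambda$ has its weight in the largest subspace of the weight cone. It therefore divides a nonzero element of $A_0$, and is not in $\p$. Conversely, homogeneous elements outside $\p$ have their weight in $\Lambda$, so they lie in $A^\lambda$. Thus $\p=A_+$.

The scheme $R=U\times_XU=\Spec B$ is closed in $U\times U$, so $\lambda$ also grades $B$ non-negatively. Consider either of the two \'etale maps $A\to B$. The algebra $B/A_+B$ is \'etale over $A^\lambda$. Hence $\lambda$ acts trivially on it, and it equals $B^\lambda$. By the graded Nakayama lemma, $A\otimes_{A^\lambda}B^\lambda\to B$ is surjective. This is a map of \'etale $A$-algebras, so its kernel is generated by an idempotent. That idempotent has degree zero, and is therefore zero.

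Consequently $R\rightrightarrows U$ is the pull-back of the \'etale equivalence relation $R^\lambda\rightrightarrows U^\lambda$ under the retraction $U\to U^\lambda$. By descent, the open subspace $U/R$ of $X$ has an equivariant affine retraction onto $Z'=U^\lambda/R^\lambda$, which is open in $Z$.

The quotient torus $\bar T$ with character lattice $\Lambda$ acts freely on $U^\lambda$, and by strictness it acts freely on $Z'$. The algebraic space $Z'/\bar T$ has a non-empty affine open subscheme. Its preimage in $U/R$ is affine and invariant, and it meets $Z$.
\end{proof}

\begin{corollary}\label{cone}
Let $X$ be a $T$-space of complexity at most one over any field $k$. There is a finite Galois extension $k'/k$ such that $X_{k'}$ is a scheme covered by invariant affine open subsets. Hence $X$ is given by a fan whose bases $V_i$ are open in $Y\otimes_kk'$ and whose transition maps come from $\Gal(k'/k)$.
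\end{corollary}

\begin{proof}
By Theorem \ref{sumihiro}, the complement of the union of the invariant affine open subschemes of $X_{k^s}$ has no irreducible component. Finitely many of these subschemes cover $X_{k^s}$, and they are defined over a finite Galois extension $k'\supset L$. Apply Theorem \ref{converse} to this atlas.
\end{proof}

\subsection{Isomorphisms and properness}

Let $k(P)$ be the function field of the coarse space of $P$. Let $\mathcal V$ be the set of restrictions to $k(P)$ of the valuations $w_{\nu,v}$ of all covers. The \emph{support} $|\Sf|\subset\mathcal V$ of a fan consists of the restrictions of the $w_{\nu,v}$ with $v\in(\D_i)_\nu$ for some $i$. Pulling a fan back to a higher model changes neither its algebras nor its support.

\begin{proposition}\label{support}
\begin{enumerate}[label=(\roman*)]
\item The identity of $P$ extends to an isomorphism $X(\Sf_1)\cong X(\Sf_2)$ if and only if $|\Sf_1|=|\Sf_2|$ and $\Sf_1\sqcup\Sf_2$ is a fan on some higher model.
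\item The stack $X(\Sf)$ is proper if and only if $|\Sf|=\mathcal V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Any finitely many covers are dominated by a cover that is Galois over $P$, obtained as an iterated overlap. Its automorphisms are transition maps, so they permute the $w_{\nu,v}$. They also act transitively on the extensions of a valuation of $k(P)$. Hence every extension of an element of $\mathcal V$ to a cover has the form $w_{\nu,v}$.

The map from the atlas to the coarse space of $X(\Sf)$ is surjective and universally open. So a valuation of $k(P)$ has a centre on the coarse space if and only if one of its extensions is non-negative on some $A_i$. Thus $|\Sf|$ is the set of elements of $\mathcal V$ that have a centre.

(i) Necessity now follows from Theorem \ref{converse}, applied to the union of the two atlases. Conversely, $X(\Sf_1)$ is an invariant open substack of $X(\Sf_1\sqcup\Sf_2)$. Suppose that its complement meets a chart of $\Sf_2$. Take a discrete valuation centred in this intersection. Its homogenization is also centred there, and gives an element of $|\Sf_2|$. By uniqueness of centres, this element is not in $|\Sf_1|$, a contradiction. So $X(\Sf_1)$, and likewise $X(\Sf_2)$, is the whole stack.

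(ii) Necessity is clear. Conversely, let $w$ be a discrete valuation of $k(P)$, and extend it to a Galois cover dominating all the $Q_i$. By assumption, the homogenization of this extension is non-negative on a conjugate of some $A_i$. So is the extension itself, because $A_i$ is graded. Thus every discrete valuation has a centre. The coarse space is therefore proper, and so is $X(\Sf)$.
\end{proof}

An equivariant isomorphism of $T$-stacks restricts to an isomorphism of generic torsors. Theorems \ref{construct} and \ref{converse}, together with (i), therefore classify $T$-stacks up to equivariant isomorphism.

\section{Examples}\label{secex}

\subsection{Real affine varieties}

Let $X$ be as in Theorem G, and take the atlas $X_\C\to X$. Its cover $P_\C$ has two overlaps with itself: the diagonal, and the graph of the conjugation $\phi$. In the notation \eqref{eqphi}, we have $\tilde\phi=\tilde\tau$, and $\phi^2=\mathrm{id}$ gives the second identity in \eqref{eqG}. Both projections of each component of $X_\C\times_XX_\C$ are isomorphisms, so Theorem \ref{converse} gives $\D=\D_Q=\phi^*\D$. By \eqref{eqpull}, this is the first identity in \eqref{eqG}. Conversely, data satisfying \eqref{eqG} form a fan with one chart on a normal projective completion of $V/\sigma$. We thus recover Theorem G.

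\subsection{Toric stacks and branched charts}

\begin{example}
Let $k=k^s$, $Y=\Spec k$ and $P=T$. A chart is a pointed cone $\delta_i\subset N_\Q$ together with a sublattice $N_i\subset N$ whose index is finite and invertible in $k$. Let $M_i$ be its dual. The overlaps have lattice $M_i+M_j$, and (F1) says that $\delta=\delta_i\cap\delta_j$ is a face of both cones. Condition (F2) reads
\[
[\delta^\perp\cap(M_i+M_j):\delta^\perp\cap M_i]=[M_i+M_j:M_i].
\]
Together with the symmetric condition, it means that $N_i\cap\Q\delta=N_j\cap\Q\delta$. These are the stacky fans of \cite{GM} in the generically free case.
\end{example}

\begin{example}
Let $G\subset\mathrm{SL}_2(\C)$ be the binary icosahedral group, and let $T=\Gm/\{\pm1\}$ act on $[\A^2/G]$ by homotheties. The atlas $\A^2$ gives a fan with the single divisor $[1,\infty)\otimes\{\infty\}$ on $V=\PP^1$. The map $V\to Y=\PP^1/\mathfrak A_5$ is branched, and $M$ has index two in the lattice of the chart. The overlaps are indexed by $G$.
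\end{example}

\subsection{Smooth threefolds beyond Galois descent}

\begin{example}\label{small}
We use the classical non-schematic small resolution of a node. Let $k$ be any field, $f=xy+x^3+y^3$ and $C=\{f=0\}\subset\A^2$. The curve $C$ is geometrically irreducible, and its only singularity is a node at the origin. Let $\Gm$ act on $X_0=\{uv=f\}\subset\A^4$ with weights $1$ and $-1$ on $u$ and $v$. Then $X_0=X[\A^2,[0,1]\otimes C]$.

Let $V\to\A^2$ be a small affine \'etale neighbourhood of the origin, whose fibre over the origin is one rational point, and on which $f=f_1f_2$ with smooth branches $C_a=\{f_a=0\}$. Glue $X_0\setminus\{0\}$ to the blow-up of the ideal $(u,f_1)$ in $X_0\times_{\A^2}V$. The result is a smooth $\Gm$-space $X$ of complexity two, proper over $X_0$, whose exceptional locus is a curve $\ell\cong\PP^1$. The two charts of the blow-up are given on $V$ by
\[
\D_1=\{1\}\otimes C_1+[0,1]\otimes C_2,\qquad\D_2=[0,1]\otimes C_1 .
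\]
They meet along the face $\{1\}\otimes C_1$. The two branches of the irreducible curve $C$ receive different coefficients.

No affine open subscheme of $X_{k^s}$ meets $\ell$. Otherwise there would be a prime divisor $D$ meeting $\ell$ without containing it. Now $(X_0)_{k^s}$ is factorial, since $u$ is prime and inverting it gives a factorial ring. As no divisor is contracted, $D$ would be the divisor of a function $g$ on $(X_0)_{k^s}$. But $g$ is constant on $\ell$, a contradiction.

The curve $\ell$ has a dense orbit. For $c\ge2$ and $d\geq1$, the product $X\times\A^{c-2}\times\Gm^{d-1}$ is a smooth $\Gm^d$-space of complexity $c$. Its subset $\ell\times\A^{c-2}\times\Gm^{d-1}$ has complexity $c-2$. It meets no affine open subscheme, as one sees by restricting to a slice $X\times\{\mathrm{pt}\}$. Hence Theorem \ref{sumihiro} and Corollary \ref{cone} are optimal.
\end{example}

\begin{example}
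Let $k=\R$ and $f=x^2+y^2+x^3$. Let the circle $\mathbb S^1$ rotate the coordinates $(s,t)$ of $\{s^2+t^2=f\}$. Put $u=s+it$ and $v=s-it$. On the \'etale neighbourhood $\{r^2=1+x,\ r\neq0,-1\}$, take $f_1=y+ixr$ and $f_2=y-ixr$. Conjugation exchanges the ideals $(u,f_1)$ and $(v,f_2)$. They have the same blow-up, because $u/f_1=f_2/v$.

The construction of Example \ref{small} is therefore defined over $\R$. Conjugation exchanges the two charts, with $h(m)=f^{-m}$:
\[
\sigma^*\D_1(m)=\D_2(-m)+\Div h(-m).
\]
We obtain a smooth real threefold with a circle action whose complexification is not a scheme. No divisorial fan with a Galois action describes it, but Theorem \ref{spaces} applies to it.
\end{example}

\end{document}
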